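\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\deff}{d_{\mathrm{eff}}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\spec}{\operatorname{sp}}

\title{Convex Comparison of Markov Chains with Independent Sums,\\ with Applications to Matrix Concentration and Statistical Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a sum of Banach space-valued functions of a Markov chain is a conditional expectation of a mixture of sums of independent random vectors, each with at most $1+\eps$ times the covariance of the original sum. Mixing affects only the size of the individual summands, and our bound on this size has optimal order. The chain may be non-reversible, non-stationary and time-inhomogeneous, and it may mix at a polynomial rate. The functions may be unbounded and may depend on time. Consequently, convex inequalities for independent sums that are stated in terms of the covariance and the $p$-th moments of the summands pass to Markov chains with essentially the same leading term. For random matrices we deduce a dimension-free Rosenthal inequality with the optimal dependence on the mixing time under geometric $V$-ergodicity, a sharp Gaussian comparison for the extreme eigenvalues, and universality of the spectrum without $\psi$-mixing. These results answer questions of Peng, Xin and Zhang. We apply them to covariance estimation and empirical processes.
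\end{abstract}

\section{Introduction}

Sums of random vectors and matrices along a Markov chain arise in Monte Carlo methods, covariance estimation and reinforcement learning. For independent summands there are many inequalities whose leading term depends only on the covariance of the sum, while the size of the summands enters at lower order. Examples include dimension-free Rosenthal inequalities \cite{JMSW}, chaining bounds \cite{Tal}, and the sharp matrix inequalities obtained through Gaussian comparison \cite{BvH,Tropp}. The central limit theorem (CLT) suggests that Markov chains should satisfy the same inequalities. Typically, however, each has required its own proof and its own ergodicity assumption.

Peng, Xin and Zhang \cite{PXZ} proved matrix Rosenthal inequalities for ergodic chains with the long-run variance in the leading term. They pointed out three remaining problems: finding the sharp dependence on the mixing time for geometrically $V$-ergodic chains and unbounded functions, treating functions that depend on time, and obtaining universality-based inequalities under assumptions weaker than $\psi$-mixing.

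We address all three through one comparison theorem. Let $Z_1,\dots,Z_n$ be any Markov chain, and let $S_n=\sum_{k=1}^nF_k(Z_k)$ have centered terms in a separable Banach space. Theorem~\ref{thm:main} shows that, for $p\ge2$, $\eps\in(0,1]$ and every continuous convex function $\Phi$,
\begin{equation}\label{eq:intro}
\E\Phi(S_n)\le\sup\E\Phi\Big(\sum_i\zeta_i\Big).
\end{equation}
The supremum is over finite families of \emph{independent} centered vectors such that
\begin{equation}\label{eq:intro2}
\sum_i\Cov(\zeta_i)\le(1+\eps)\Cov(S_n),\qquad
\Big(\sum_i\E\|\zeta_i\|^p\Big)^{1/p}\le C\ell_\eps^{1-1/p}n^{1/p}U .
\end{equation}
Here $C$ is universal, $U$ is a moment bound on the functions, and $\ell_\eps$ is a mixing time multiplied by an explicit function of $\eps$. The first condition compares quadratic forms, so it holds in every direction, including those in which the terms of $S_n$ nearly cancel. The second is the bound that consecutive blocks of length $\ell_\eps$ satisfy by the triangle inequality. The theorem also gives a coupling with a small remainder, which lets us treat functionals that are not convex.

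For a self-adjoint matrix function $F$ of a stationary geometrically $V$-ergodic chain, Theorem~\ref{thm:V} gives
\begin{equation}\label{eq:introV}
\frac1n\Big\|\max_{k\le n}\|S_k\|\Big\|_p\lesssim
\sqrt{\frac{D\|\Sigma_\mu(F)\|}{n}}
+D\Big(\frac{\tmix\,(p+\log(\varkappa\mu(V)))}{n}\Big)^{1-1/p}U .
\end{equation}
Here $\Sigma_\mu(F)$ is the long-run variance, and $D$ is the larger of $p$ and the logarithm of its effective rank. For $p>2$, the order $(\tmix/n)^{1-1/p}$ cannot be improved. Theorem~\ref{thm:univ} compares the extreme eigenvalues and the whole spectrum of $S_n$ with those of a Gaussian matrix of the same covariance, for chains that need only mix polynomially in total variation.

\paragraph{Related Work}
Convex comparison with independent sums goes back to Hoeffding's theorem on sampling without replacement \cite{Hoe}, and Shao \cite{Shao} proved it for negatively associated variables. Le\'on and Perron \cite{LP} compared scalar exponential moments of a reversible chain with those of a two-state chain.

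There are two standard reductions of a Markov chain to independent variables. Blocking with Berbee's coupling \cite{Ber,Yu} requires all blocks to be coupled at once. The block length must then grow with $n$, polynomially so if the mixing rate is polynomial. Regeneration \cite{AN,Num} produces a random number of blocks, which are only one-dependent unless the one-step kernel has a minorization. Separating the odd and even blocks loses the cancellations in the covariance. Adamczak's inequality for empirical processes \cite{Ada} assumes a one-step minorization, and Lema\'nczyk \cite{Lem} recovered the asymptotic variance without it for bounded scalar functions.

Our proof also starts from regeneration. The link between mixing times and minorization is due to Aldous, Lov\'asz and Winkler \cite{ALW} in the uniformly ergodic case. The link between mixing coefficients and regeneration times is due to Bolthausen \cite{Bol}; see also \cite{Rio}. We prove the quantitative forms that we need. The main new ingredient is a three-step construction that passes from regeneration to exact independence, losing only a factor close to one in the covariance at each step.

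For scalar sums, the moment term in \eqref{eq:intro2} corresponds to the one in Rio's Rosenthal inequality for mixing sequences \cite{Rio}, whose leading term is a sum of absolute covariances. Durmus et al.\ \cite{DMNS,DMNSS} obtained scalar inequalities with the true variance for geometrically ergodic chains. For matrices, \cite{GLSS,NSW} assume a spectral gap, \cite{BMY} assumes geometric absolute regularity, and \cite{Zan} treats inhomogeneous chains under contraction hypotheses. The closest results to our matrix theorems are those of \cite{PXZ} and the universality theorem of Van Werde and Sanders \cite{VWS} for bounded functions of $\psi$-mixing chains.

\paragraph{Notation}
The letter $C$ denotes a universal constant that may change between occurrences, and $a\lesssim b$ means $a\le Cb$. For a random vector, $\|X\|_s=(\E\|X\|^s)^{1/s}$. If $X$ is centered, $\Cov(X)$ is the quadratic form $\varphi\mapsto\E\varphi(X)^2$ on the dual space, and such forms are ordered pointwise. For a signed measure $\nu$, we write $\|\nu\|_w=|\nu|(w)$ and $\|\nu\|_{\mathrm{TV}}=|\nu|(1)$. The space $\mathbb H^d$ of self-adjoint $d\times d$ matrices carries the spectral norm. The effective rank of $\Upsilon\succeq0$ is $\deff(\Upsilon)=\operatorname{Tr}\Upsilon/\|\Upsilon\|\le d$, with $\deff(0)=1$. We write $\spec$ for the spectrum and $d_H$ for the Hausdorff distance.

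\paragraph{Organization}
Section~\ref{sec:main} states the results and Section~\ref{sec:app} gives applications. Section~\ref{sec:proofs} contains the proofs, except for those of two lemmas, which are in the appendix. Section~\ref{sec:end} concludes.

\section{Main Results}\label{sec:main}

\subsection{Comparison with Independent Sums}

Fix $p\ge2$ and a separable real Banach space $\mathcal X$.

\begin{definition}
A random vector is a \emph{$(\Gamma,R)$-sum} if it is a finite sum of independent centered vectors $\zeta_i$ with $\sum_i\Cov(\zeta_i)\le\Gamma$ and $\sum_i\E\|\zeta_i\|^p\le R^p$. An integrable random vector $X$ is \emph{$(\Gamma,R)$-dominated} if, for every continuous convex $\Phi\colon\mathcal X\to\mathbb R$,
\[
\E\Phi(X)\le\sup\{\E\Phi(Y):Y\text{ is a }(\Gamma,R)\text{-sum}\}.
\]
\end{definition}

Mixtures and conditional expectations of $(\Gamma,R)$-dominated vectors are again $(\Gamma,R)$-dominated, the latter by Jensen's inequality.

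Let $Z_1,\dots,Z_n$ be a Markov chain on a standard Borel space $\mathcal Z$. Write $\mu_k$ for the law of $Z_k$ and $Q_{j,k}$ for the transition kernel from time $j$ to time $k$. Let $F_k\colon\mathcal Z\to\mathcal X$ be measurable with $\E F_k(Z_k)=0$, and put $S_k=\sum_{i\le k}F_i(Z_i)$. The absolute regularity coefficients are
\[
\beta(k)=\max_{j\le n-k}\frac12\int\|Q_{j,j+k}(z,\cdot)-\mu_{j+k}\|_{\mathrm{TV}}\,\mu_j(dz),\qquad 1\le k<n,
\]
with $\beta(0)=1$ and $\beta(k)=0$ for $k\ge n$. They are non-increasing, so there is an integer-valued variable $T$ with $\PP(T>k)=\beta(k)$. We call
\[
t_r=\|T\|_r
\]
the mixing time of order $r$. It is always finite. If $\beta(k)\le(t/k)^s$ with $t\ge1$ and $s>r$, then $t_r\le C_{r,s}t$, uniformly in $n$.

We work under either of two assumptions, each of which defines $U$ and $\ell_\eps$. The first places no condition on the chain.

\begin{assumption}[Arbitrary Markov Chains]\label{A}
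For some $q\in(p,\infty]$, the number $U=\max_k\|F_k(Z_k)\|_q$ is finite. We put
\[
r=\frac{p-1}{1-p/q},\qquad \ell_\eps=\eps^{-1-4/r}\,t_r .
\]
\end{assumption}

The second is the setting of \cite{PXZ}, with time-dependent functions allowed. It requires no moment beyond the $p$-th.

\begin{assumption}[Geometrically $V$-Ergodic Markov Chains]\label{B}
The chain is stationary, with kernel $Q$ and marginal $\mu$. There are $V\colon\mathcal Z\to[e,\infty)$ with $\mu(V)<\infty$, an integer $\tmix\ge1$, and $\varkappa\ge1$ such that
\[
\|Q^k(z,\cdot)-Q^k(z',\cdot)\|_V\le\varkappa\,(V(z)+V(z'))\,4^{-\lfloor k/\tmix\rfloor}
\quad\text{for all }z,z',k .
\]
With $A=\varkappa\mu(V)$, the number $U=A^{1/p}\max_k\sup_z\|F_k(z)\|/V(z)^{1/p}$ is finite. We put
\[
r=p,\qquad \ell_\eps=\eps^{-1}\tmix\,\big(p+\log(A/\eps)\big).
\]
\end{assumption}

\begin{theorem}[Comparison with Independent Sums]\label{thm:main}
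There is a universal constant $C$ with the following property. Suppose that Assumption~\ref{A} or~\ref{B} holds. Let $\eps\in(0,1]$ and
\[
\Gamma=\Cov(S_n),\qquad R_\eps=C\,\ell_\eps^{1-1/p}n^{1/p}U .
\]
Then one can construct, jointly with the chain, a random vector $Y$ and a finitely valued random variable $J$ independent of the chain, such that:
\begin{enumerate}
\item[(a)] $\E[Y\mid Z_1,\dots,Z_n]=S_n$;
\item[(b)] conditionally on $J$, the vector $Y$ is a $((1+\eps)\Gamma,R_\eps)$-sum;
\item[(c)] $Y-S_n$ is $(\eps\Gamma,R_\eps)$-dominated.
\end{enumerate}
In particular, $S_n$ is $((1+\eps)\Gamma,R_\eps)$-dominated.
\end{theorem}

\paragraph{Discussion}
For $p>2$ and fixed $\eps$, the order of $R_\eps$ is optimal even for real-valued sums. Take $\mathcal Z=\{-1,0,1\}$, $\mu(\pm1)=\alpha/2$ and $F_k(z)=z$. Let the stationary chain draw a fresh sample from $\mu$ with probability $1/t$ at each step, and otherwise stay in place. Suppose that $t\le n$ and $x=n\alpha/t\le1$.

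With probability bounded below, there are of order $n/t$ holding intervals of length at least $t/2$. Each carries a nonzero symmetric value with probability $\alpha$. L\'evy's inequality gives $\PP(|S_n|\ge t/2)\gtrsim x$, so
\begin{equation}\label{eq:example}
\|S_n\|_p\gtrsim tx^{1/p},\qquad\text{whereas}\qquad\|S_n\|_2\le t\sqrt{2x}.
\end{equation}
By the scalar Rosenthal inequality, for small $x$ the sum can be $(2\Gamma,R)$-dominated only if $R\ge c_ptx^{1/p}$.

Assumption~\ref{B} holds with $V(z)=e+|z|/\alpha$, $\varkappa=1$, $\tmix=\lceil2t\rceil$ and $U\lesssim\alpha^{1/p}$. Assumption~\ref{A} holds with $U=\alpha^{1/q}$ and $t_r\lesssim rt\alpha^{1/r}$, provided that $t\alpha^{1/r}\ge1$. In both cases $R_1$ is at most $tx^{1/p}$ times a constant depending only on the exponents.

\subsection{Probability Inequalities for Random Matrices}

Now let $\mathcal X=\mathbb H^d$. Rectangular matrices reduce to this case by Hermitian dilation. Let $G$ be a centered Gaussian matrix, independent of the chain, with $\Cov(G)=\Cov(S_n)$. Put
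\[
\sigma^2=\|\E S_n^2\|,\qquad\sigma_*^2=\sup_{\|x\|=\|y\|=1}\E|x^*S_ny|^2 .
\]

\begin{theorem}[Dimension-Free Rosenthal Inequality]\label{thm:ros}
Under Assumption~\ref{A} or~\ref{B}, with $D=p\vee\log\deff(\E S_n^2)$,
\[
\|S_n\|_p\lesssim\sqrt D\,\sigma+DR_1 .
\]
\end{theorem}

\begin{theorem}[Gaussian Comparison and Universality]\label{thm:univ}
Suppose that Assumption~\ref{A} or~\ref{B} holds. Let $B\in\mathbb H^d$ and $\eps\in(0,1]$.
\begin{enumerate}
\item[(a)] Let $\delta\in(0,1)$ and $D=p+\log(d/\delta)$. With probability at least $1-\delta$,
\[
\lmax(B+S_n)\le\E\lmax(B+G)+\eps\,\E\|G\|
+C\sigma_*\sqrt D+C\Big(\frac D\eps+\frac p{\delta^{1/p}}\Big)R_\eps .
\]
\item[(b)] With $D=\log(ed)$,
\[
\E\,d_H\big(\spec(B+S_n),\spec(B+G)\big)\lesssim
\sigma_*\sqrt D+\sqrt\eps\,\sigma D+R_\eps^{1/3}\sigma^{2/3}D^{2/3}+R_\eps D^{3/2}.
\]
\end{enumerate}
\end{theorem}

The error in (b) is $o(\sigma)$ for a suitable $\eps$ whenever $\sigma_*/\sigma$ and $R_1/\sigma$ tend to zero faster than a sufficiently large negative power of $\log d$. The Gaussian terms can then be evaluated by free probability. For example, $\E\|G\|\le2\sigma+C(\sigma w)^{1/2}\log^{3/4}(ed)$, where $w^2$ is the operator norm of the covariance matrix of the entries of $G$ \cite{BBvH}.

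\subsubsection{Results for Geometrically $V$-Ergodic Markov Chains}

When the functions do not depend on time, there is also a maximal inequality in terms of the long-run variance
\[
\Sigma_\mu(F)=\mu(F^2)+\sum_{k\ge1}\mu\big(F\,Q^kF+(Q^kF)\,F\big).
\]

\begin{theorem}[Sharp Dependence on the Mixing Time]\label{thm:V}
Under Assumption~\ref{B} with $F_k\equiv F$, inequality \eqref{eq:introV} holds with $D=p\vee\log\deff(\Sigma_\mu(F))$.
\end{theorem}

\paragraph{Discussion}
In their dependence on $\tmix$ and $n$, the residual terms of \cite[Theorem~2.4]{PXZ} are $\tmix^{5/4}n^{-3/4}+\tmix^{3/2}n^{-(1-1/p)}$. Theorem~\ref{thm:V} replaces them by $(\tmix/n)^{1-1/p}$, and replaces $d$ by the effective rank. Example \eqref{eq:example} shows that this order is optimal for $p>2$. In particular, the order $\tmix/n$ is not attainable for unbounded functions.

For bounded functions under stronger mixing, specialized arguments give smaller residual terms, without the factor $n^{1/p}$. We do not recover the residual terms of \cite[Theorem~2.3]{PXZ} for uniformly ergodic chains or of \cite{VWS} for $\psi$-mixing chains.

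\section{Applications}\label{sec:app}

We first consider covariance estimation. Let the chain be stationary, let $f\colon\mathcal Z\to\mathbb R^d$ satisfy $\|f(Z_1)\|_{2q}<\infty$ for some $q>p$, and put
\[
\Sigma=\E f(Z_1)f(Z_1)^\top,\qquad\hat\Sigma_n=\frac1n\sum_{k=1}^nf(Z_k)f(Z_k)^\top .
\]
Apply Theorem~\ref{thm:univ}(a) to $\pm S_n=\pm n(\hat\Sigma_n-\Sigma)$, with $D=p+\log(d/\delta)$. With probability at least $1-2\delta$,
\begin{equation}\label{eq:cov}
\|\hat\Sigma_n-\Sigma\|\le(1+\eps)\frac{\E\|G\|}n+\frac{C\sigma_*\sqrt D}n
+C\Big(\frac D\eps+\frac p{\delta^{1/p}}\Big)\Big(\frac{\ell_\eps}n\Big)^{1-1/p}\|f(Z_1)\|_{2q}^2 .
\end{equation}
Suppose, for instance, that $\operatorname{Var}\operatorname{Tr}(MS_n)\le Kn\operatorname{Tr}M^2$ for all symmetric $M$. Comparison with a Gaussian Wigner matrix shows that the first two terms are $O(\sqrt{K(d+D)/n})$. A matrix Bernstein or Rosenthal inequality would multiply this leading term by $\sqrt{\log d}$. By the Davis--Kahan theorem, the sine of the angle between the leading eigenvectors of $\hat\Sigma_n$ and $\Sigma$ is at most twice the right side of \eqref{eq:cov} divided by the top eigengap of $\Sigma$. This gives the corresponding bound for principal component analysis.

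Next we consider empirical processes, where the freedom to choose the norm is useful. Let $\mathcal G$ be a finite class of bounded real functions, and let $(G_g)$ be the centered Gaussian process with the covariance of $(\sum_kg(Z_k))_{g\in\mathcal G}$. Then every Markov chain satisfies
\begin{equation}\label{eq:chain}
\E\max_{g\in\mathcal G}\sum_{k=1}^n\big(g(Z_k)-\E g(Z_k)\big)\lesssim
\E\max_{g\in\mathcal G}G_g+t_{p-1}^{1-1/p}\,n^{1/p}\,\gamma_1(\mathcal G,\|\cdot\|_\infty),
\end{equation}
where $\gamma_1$ is Talagrand's chaining functional. No mixing coefficient multiplies the Gaussian term.

To see this, fix $g_0\in\mathcal G$ and give $\{x\in\mathbb R^{\mathcal G}:x_{g_0}=0\}$ the norm $\max_{g\ne g'}|x_g-x_{g'}|/\|g-g'\|_\infty$. The centered vectors formed from $((g-g_0)(Z_k))_g$ satisfy Assumption~\ref{A} with $q=\infty$ and $U\le2$. Split a $(2\Gamma,R_1)$-sum as $Y'+Y''$ by Lemma~\ref{lem:trunc} below. The part $Y''$ contributes at most $CR_1$ times the diameter of $\mathcal G$, which is $O(R_1\gamma_1)$. The increments of $Y'$ satisfy Bernstein's inequality with variance $2\E(G_g-G_{g'})^2$ and scale $2R_1\|g-g'\|_\infty$. Generic chaining with two distances and the majorizing measure theorem \cite{Tal} now give \eqref{eq:chain}.

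\section{Proofs}\label{sec:proofs}

\subsection{Proof of the Comparison Theorem}

Let $L=\lceil C_0/\eps\rceil$, where the universal constant $C_0\ge10$ is chosen at the end. Put
\[
\theta=\frac L{L-1},\qquad\eta=4^{-r}L^{-2},\qquad\gamma=\frac{\eta^2}{16},
\]
so that $\theta^4\le1+\eps$. Let $m=2h$, where
\[
h=\lceil2^9L^{4/r}t_r\rceil\ \text{ under Assumption~\ref{A}},\qquad
h=\tmix\lceil\log_4(2A/\gamma)\rceil\ \text{ under Assumption~\ref{B}}.
\]
In both cases $Lm\lesssim\ell_\eps$. If $n<Lm$, then $\|S_n\|_p\le nU\le R_\eps$, and we take $Y=S_n$ with a single summand. So assume $n\ge Lm$, and let $N$ be the least multiple of $L$ with $Nm\ge n$. Then $Nm\le2n$.

Extend the chain to all times $k\ge0$, by a constant state under Assumption~\ref{A} and by stationarity under Assumption~\ref{B}. Put $F_k=0$ for $k>n$. Let $v\equiv1$ under Assumption~\ref{A} and $v=1+V/\mu(V)$ under Assumption~\ref{B}. In the latter case $\mu(v)=2$ and $v\le V$, and integrating the assumption in $z'$ gives
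\begin{equation}\label{eq:Verg}
\|Q^k(z,\cdot)-\mu\|_V\le A\,v(z)\,4^{-\lfloor k/\tmix\rfloor}.
\end{equation}

The first lemma shows that the chain regenerates in $m$ steps with probability close to one. It is proved in Appendix~\ref{app:minor}.

\begin{lemma}[Minorization]\label{lem:minor}
For each $j\ge1$ there are a measurable $s_j\colon\mathcal Z\to[0,1]$ and a probability measure $\nu_j\le2\mu_{jm}$ such that
\[
K_j(z,\cdot):=Q_{(j-1)m,jm}(z,\cdot)-s_j(z)\nu_j\ge0,\qquad\mu_{(j-1)m}(s_j)\ge1-\eta .
\]
Under Assumption~\ref{B}, also $K_jv\le\eta v$, and $Q^{km}v\le3v$ for all $k\ge0$.
\end{lemma}

We generate the chain by splitting \cite{AN,Num}. Write $\xi_j=Z_{jm}$. At step $j$, set $\rho_j=1$ with probability $s_j(\xi_{j-1})$, and in that case draw $\xi_j$ from $\nu_j$. Otherwise set $\rho_j=0$ and draw $\xi_j$ from the normalization of $K_j(\xi_{j-1},\cdot)$. Then draw an independent uniform point $\omega_j\in[0,1]^2$. Its first coordinate generates the states between times $(j-1)m$ and $jm$ from their conditional law given $(\xi_{j-1},\xi_j)$. Its second coordinate is kept in reserve. The resulting chain has the original law.

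Put $W_j=(\xi_{j-1},\rho_j,\xi_j,\omega_j)$ and $W=(W_1,\dots,W_N)$. We call $(W_1,\dots,W_{j-1},\xi_{j-1})$ the \emph{past} at $j$, and $(\xi_j,\omega_j,W_{j+1},\dots,W_N)$ the \emph{future} at $j$. By construction,
\begin{equation}\label{eq:regen}
\text{given $\rho_j=1$, the past and the future at $j$ are independent, and $\xi_j\sim\nu_j$.}
\end{equation}

For a function $X_j$ of $W_j$, define a norm $[X_j]$ as follows. Under Assumption~\ref{A}, it is $\|X_j\|_q$. Under Assumption~\ref{B}, it is the least $b$ such that $\E[\|X_j\|^p\mid\xi_{j-1}]\le b^pv(\xi_{j-1})$ almost surely.

\begin{proposition}\label{prop}
Let $X=\sum_{j=1}^NX_j$ be centered, where $X_j$ is a function of $W_j$ and $[X_j]\le b$. There are a random vector $Y$ and a finitely valued $J$ independent of $W$ such that $\E[Y\mid W]=X$ and, given $J$, the vector $Y$ is a $(\theta^4\Cov(X),\,CbL^{1-1/p}N^{1/p})$-sum.
\end{proposition}

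The block sums $X_j=\sum_{k=(j-1)m+1}^{jm}F_k(Z_k)$ satisfy $[X_j]\le2mU$. Under Assumption~\ref{B} this uses $Q^kV\le2Av$, which follows from \eqref{eq:Verg}. Hence the proposition implies parts (a) and (b) of Theorem~\ref{thm:main}. We prove the proposition in Steps 1--4 and part (c) in Step 5.

\paragraph{Step 1: Removing Interactions}
Even when $\rho_j=1$, the term $X_j$ links the past to the future. We isolate this link by a Hoeffding decomposition. Write $\E^j=\E[\,\cdot\mid\rho_j=1]$ and
\[
X_j^-=\rho_j\E^j[X_j\mid\xi_{j-1}],\qquad
X_j^+=\rho_j\big(\E^j[X_j\mid\xi_j,\omega_j]-\E^jX_j\big),\qquad
I_j=\rho_jX_j-X_j^--X_j^+ .
\]
Jensen's inequality gives $[X_j^-]\le b$ and $[X_j^+]\le4b$, and so $[I_j]\le6b$. Under Assumption~\ref{B}, the bound on $X_j^+$ follows from
\[
\E[\|X_j^+\|^p\mid\xi_{j-1}]\le\E^j\|X_j^+\|^p\le2^p\E^j\|X_j\|^p\le2^{p+2}b^p .
\]

By \eqref{eq:regen}, under $\E^j$ the vector $I_j$ has mean zero given the past, and also given the future. It vanishes when $\rho_j=0$. On $\{\rho_j=1\}$, the vector $X-I_j$ is a function of the past plus a function of the future, and each $I_k$ with $k\ne j$ is a function of one of the two. Thus, for every linear functional $\varphi$, the variable $\varphi(I_j)$ is orthogonal to $\varphi(X-I_j)$ and to $\varphi(I_k)$. It follows that for any real numbers $c_j$,
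\begin{equation}\label{eq:orth}
\Cov\Big(X+\sum_jc_jI_j\Big)=\Cov\Big(X-\sum_jI_j\Big)+\sum_j(1+c_j)^2\Cov(I_j).
\end{equation}
In particular, $\sum_j\Cov(I_j)\le\Cov(X)$.

Divide $\{1,\dots,N\}$ into windows of $L$ consecutive indices. Let $J$ consist of one uniformly chosen index from each window, the choices being independent of each other and of $W$. Put
\[
c_j=\theta\Big(\frac1L-\ind_{\{j\in J\}}\Big),\qquad
\tilde X_j=X_j+c_jI_j,\qquad\tilde X=\sum_j\tilde X_j .
\]
Since $\E c_j=0$, we have $\E[\tilde X\mid W]=X$.

From now until the end of Step 4, we condition on $J$. The vector $\tilde X$ is centered. Since $1+c_j$ equals $0$ on $J$ and $\theta$ elsewhere, \eqref{eq:orth} gives $\Cov(\tilde X)\le\theta^2\Cov(X)$. Moreover,
\begin{equation}\label{eq:split}
\tilde X_j=X_j^-+X_j^+\qquad\text{if $j\in J$ and $\rho_j=1$}.
\end{equation}

\paragraph{Step 2: Centering by Replicas}
Take $L$ independent copies of $W$, the first being the original. For a function $H$ of $W$, let $H^{(c)}$ be its value on copy $c$, and put
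\[
\partial H=H^{(1)}-\frac1{L-1}\sum_{c=2}^LH^{(c)} .
\]
Then $\Cov(\partial\tilde X)=\theta\Cov(\tilde X)$.

Call $a\in J$ a \emph{cut} if $\rho_a=1$ in every copy. We also declare $0$ and $N+1$ to be cuts, and set $X_0^+=X_{N+1}^-=0$. For $a\in J_0:=J\cup\{0\}$,
\begin{equation}\label{eq:cut}
\PP(a\text{ is a cut})\ge1-L\eta\ge1-1/L=1/\theta .
\end{equation}
Let $\tau_a$ be the first cut after $a$, and let
\[
\Delta_a=\partial X_a^++\sum_{a<j<\tau_a}\partial\tilde X_j+\partial X_{\tau_a}^- .
\]
By \eqref{eq:split}, $\partial\tilde X$ is the sum of $\Delta_a$ over the cuts $a\in J_0$.

Let $\pi_a$ be the law of $(\tau_a,\Delta_a)$ given that $a$ is a cut. On the event that $a$ is a cut and $\tau_a=a'$, we have $\Delta_a=\partial H$ for a fixed function $H$. This event is invariant under permutations of the copies, so all the $H^{(c)}$ have the same conditional mean. Hence $\Delta_a$ is centered under $\pi_a$.

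\paragraph{Step 3: Completing to an Independent Family}
For $a\in J_0$, draw $(\tau_a',\Delta_a')\sim\pi_a$, independently of each other and of the copies. Define
\[
(\hat\tau_a,\zeta_a)=
\begin{cases}(\tau_a,\Delta_a)&\text{if $a$ is a cut},\\
(\tau_a',\Delta_a')&\text{otherwise}.\end{cases}
\]
These pairs are independent, with laws $\pi_a$. Indeed, given that $a$ is a cut, the pairs with smaller index are functions of the pasts at $a$ and of the primed variables, while $(\tau_a,\Delta_a)$ is a function of the futures at $a$. By \eqref{eq:regen}, it has law $\pi_a$ and is independent of the earlier pairs. Given that $a$ is not a cut, the same conclusion holds because the pair is a fresh sample.

Set
\begin{equation}\label{eq:Y}
Y=\sum_{a\in J_0}\zeta_a=\tilde X^{(1)}-\frac1{L-1}\sum_{c=2}^L\tilde X^{(c)}+\sum_{a\in J\text{ not a cut}}\Delta_a' .
\end{equation}
The last two terms have mean zero given the first copy. Averaging also over $J$ gives $\E[Y\mid W]=X$.

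The cuts are $0,\hat\tau_0,\hat\tau_{\hat\tau_0},\dots$, so the pairs with index less than $a$ determine whether $a$ is a cut. Therefore $\partial\tilde X=\sum_a\ind_{\{a\text{ is a cut}\}}\zeta_a$ is a sum of martingale differences, and
\[
\Cov(\partial\tilde X)=\sum_a\PP(a\text{ is a cut})\Cov(\zeta_a).
\]
By \eqref{eq:cut}, we obtain $\sum_a\Cov(\zeta_a)\le\theta\Cov(\partial\tilde X)\le\theta^4\Cov(X)$.

\paragraph{Step 4: The Size of the Summands}
Let $e_k$ be the largest probability that $k$ given consecutive elements of $J$ contain no cut, with $e_0=1$ and $e_k=0$ for $k>|J|$. The following lemma is proved in Appendix~\ref{app:gaps}.

\begin{lemma}[Gaps between Cuts]\label{lem:gaps}
Under either assumption, $\sum_{k\ge0}(k+1)^{r-1}e_k\le2$. Under Assumption~\ref{B}, every $\mathcal D\subseteq J\cap[1,j]$ satisfies
\begin{equation}\label{eq:weighted}
\E\big[v(\xi_j^{(1)})\,\ind_{\{\mathcal D\text{ contains no cut}\}}\big]\le2\cdot4^{-p|\mathcal D|}.
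\end{equation}
\end{lemma}

For $1\le j\le N$, let $\Lambda_j^+$ count the elements of $J$ strictly between $j$ and the first cut after $j$. Define $\Lambda_j^-$ in the same way using the last cut before $j$. Since $\PP(\Lambda_j^\pm\ge k)\le e_k$,
\[
\E(\Lambda_j^\pm+1)^r\le r\sum_{k\ge0}(k+1)^{r-1}e_k\le2r .
\]
Thus $\Lambda_j=\Lambda_j^-+\Lambda_j^++2$ satisfies $\|\Lambda_j\|_r\le6$.

Call $[a,\tau_a]$ a \emph{cycle} when $a\in J_0$ is a cut. A cycle containing $j$ has fewer than $\Lambda_j$ elements of $J$ in its interior. Consecutive elements of $J\cup\{0,N+1\}$ differ by less than $2L$, so such a cycle has at most $2L\Lambda_j$ points.

Let $g_j=\|\tilde X_j\|+\|X_j^-\|+\|X_j^+\|$, evaluated on the first copy, with $g_0=g_{N+1}=0$. Then $[g_j]\le12b$. By \eqref{eq:cut}, Minkowski's inequality and the symmetry between the copies,
\[
\sum_a\E\|\zeta_a\|^p\le\theta\,\E\sum_{a\in J_0\text{ a cut}}\|\Delta_a\|^p\le2^{p+1}\Xi,
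\qquad
\Xi:=\E\sum_{a\in J_0\text{ a cut}}\Big(\sum_{j=a}^{\tau_a}g_j\Big)^p .
\]

Under Assumption~\ref{A}, each $j$ lies in at most two cycles, and $p/q+(p-1)/r=1$. Two applications of H\"older's inequality give
\[
\Xi\le2\sum_{j=1}^N\E\big[g_j^p(2L\Lambda_j)^{p-1}\big]\le2N(12b)^p(12L)^{p-1}.
\]

Under Assumption~\ref{B}, let $j\ge a$ and $k=|J\cap(a,j)|$. The event $\{\tau_a\ge j\}$ is determined by the steps before $j$. Conditioning on those steps and using \eqref{eq:weighted}, we get
\[
\|g_j\ind_{\{\tau_a\ge j\}}\|_p\le12b\cdot2^{1/p}4^{-k}.
\]
Each value of $k$ occurs for at most $2L$ indices $j$, so $\|\sum_{j=a}^{\tau_a}g_j\|_p\le CbL$. As $|J_0|\le2N/L$, we again have $\Xi\le(Cb)^pL^{p-1}N$. This proves Proposition~\ref{prop}.\qed

\paragraph{Step 5: The Remainder}
Now let $X=S_n$, let $\Gamma=\Cov(S_n)$, and let $R$ be the size bound of Proposition~\ref{prop} with $b=2mU$. By \eqref{eq:Y}, we have $Y-S_n=\mathcal R_1-\mathcal R_2+\mathcal R_3$, where
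\[
\mathcal R_1=\sum_jc_jI_j,\qquad
\mathcal R_2=\frac1{L-1}\sum_{c=2}^L\tilde X^{(c)},\qquad
\mathcal R_3=\sum_{a\in J\text{ not a cut}}\Delta_a' .
\]
We show that each of these is $(C\Gamma/L,CR)$-dominated, with $C$ independent of $C_0$. Since
\[
\Phi(Y-S_n)\le\tfrac13\big(\Phi(3\mathcal R_1)+\Phi(-3\mathcal R_2)+\Phi(3\mathcal R_3)\big),
\]
part (c) then follows by taking $C_0$ large enough.

\emph{The term $\mathcal R_1$.} Given $W$, this is a sum of independent centered vectors, one for each window. With independent random signs $\varsigma_j$, symmetrization gives
\[
\E\Phi(\mathcal R_1)\le\E\Phi\Big(2\theta\sum_{j\in J}\varsigma_jI_j\Big).
\]
Let $\delta_j$ be independent Bernoulli variables of mean $1/L$. We may generate $J$ by choosing, in each window, a uniform index among those with $\delta_j=1$, or among all indices if there is none. The chosen index is uniform in both cases, and the first case has probability $\alpha=1-(1-1/L)^L\ge1/2$. Hence
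\[
\E\Big[\sum_j\varsigma_j\delta_jI_j\ \Big|\ W,J,(\varsigma_j)_{j\in J}\Big]=\alpha\sum_{j\in J}\varsigma_jI_j .
\]
It therefore suffices to dominate $\sum_j\varsigma_j\delta_jI_j$. The $I_j$ do not involve the reserved coordinates of the $\omega_j$, so we can generate $\varsigma_j\delta_j$ from those coordinates without changing the law of this sum. Its terms then satisfy $[\varsigma_j\delta_jI_j]\le6b$, and its covariance is $L^{-1}\sum_j\Cov(I_j)\le\Gamma/L$. Proposition~\ref{prop} gives the claim.

\emph{The term $\mathcal R_2$.} Given $J$, the vector $\tilde X$ is a conditional expectation of $Y$. So $\mathcal R_2$ is distributed as a conditional expectation of the average of $L-1$ independent copies of $Y$. This average is a $(\theta^4\Gamma/(L-1),R)$-sum.

\emph{The term $\mathcal R_3$.} Condition on $J$. For $a\in J_0$ and $i\in J$, let $\zeta_{a,i}$ be a fresh independent copy of $\zeta_i$, and put
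\[
\chi_a=\sum_{i\in J,\ a<i<\hat\tau_a}\zeta_{a,i}.
\]
The $\chi_a$ are independent, and they are independent and centered given all the $\hat\tau_a$. Every element of $J$ that is not a cut lies in the interior of exactly one cycle. Thus $\mathcal R_3$ has the law of $\sum_{a\text{ a cut}}\chi_a$, which is a conditional expectation of $\sum_{a\in J_0}\chi_a$.

By \eqref{eq:cut}, for each $i\in J$,
\[
\sum_a\PP(a<i<\hat\tau_a)\le\theta\sum_a\PP(a\text{ is a cut},\ a<i<\tau_a)=\theta\,\PP(i\text{ is not a cut})\le\frac2L .
\]
Hence $\sum_a\Cov(\chi_a)\le2\theta^4\Gamma/L$. Let $k_a$ be the number of terms in $\chi_a$. H\"older's inequality and the same comparison give
\[
\sum_a\E\|\chi_a\|^p\le\sum_i\E\|\zeta_i\|^p\sum_a\E\big[k_a^{p-1}\ind_{\{a<i<\hat\tau_a\}}\big]
\le\theta\sum_i\E\|\zeta_i\|^p\,\E\Lambda_i^{p-1}\le(6R)^p,
\]
because $r\ge p-1$. This completes the proof of Theorem~\ref{thm:main}.\qed

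\subsection{Proof of the Inequalities for Random Matrices}

We use three known results about a sum $Y=\sum_i\zeta_i$ of independent centered matrices in $\mathbb H^d$. The parameters $\sigma(\cdot)$ and $\sigma_*(\cdot)$ are defined as for $S_n$.

\begin{enumerate}
\item[(F1)] (Jirak, Minsker, Shen and Wahl \cite{JMSW}.) If $\E Y^2\preceq\Upsilon$, $s\ge1$ and $D=s\vee\log\deff(\Upsilon)$, then
\[
\|Y\|_s\lesssim\sqrt{D\|\Upsilon\|}+D\,\big\|\max_i\|\zeta_i\|\big\|_s .
\]
\item[(F2)] (Tropp \cite[Theorem~1.1 and the remarks after it]{Tropp}.) If $\|\zeta_i\|\le K$ and $G'$ is centered Gaussian with $\Cov(G')\ge\Cov(Y)$, then for $s\ge0$, with probability at least $1-de^{-s}$,
\[
\lmax(B+Y)\le\E\lmax(B+G')+\sqrt{2s\big(\tfrac13K\,\E\lmax(G')+\sigma_*(G')^2\big)}+\tfrac13Ks .
\]
\item[(F3)] (Brailovskaya and van Handel \cite[Theorem~2.6]{BvH}.) If $\|\zeta_i\|\le K$ and $G'$ is an independent centered Gaussian matrix with $\Cov(G')=\Cov(Y)$, then, with $D=\log(ed)$,
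\[
\E\,d_H\big(\spec(B+Y),\spec(B+G')\big)\lesssim\sigma_*(Y)\sqrt D+K^{1/3}\sigma(Y)^{2/3}D^{2/3}+KD .
\]
\end{enumerate}

The quantities $\E|x^*Yy|^2$ and $x^*(\E Y^2)x$ are sums of values of the form $\Cov(Y)$. Hence $\Cov(Y)\le c\Cov(X)$ implies $\sigma_*(Y)^2\le c\,\sigma_*(X)^2$ and $\E Y^2\preceq c\,\E X^2$.

\begin{lemma}[Truncation]\label{lem:trunc}
In any separable Banach space, a $(\Gamma,R)$-sum can be written as $Y'+Y''$. Here $Y'$ is a sum of independent centered vectors bounded by $2R$, with $\Cov(Y')\le\Gamma$, and $\|Y''\|_s\lesssim sR$ for $2\le s\le p$.
\end{lemma}

\begin{proof}
Let $Y'$ be the sum of the centered versions of $\zeta_i\ind_{\{\|\zeta_i\|\le R\}}$. Truncating and centering do not increase second moments of linear functionals. The variables $x_i=\|\zeta_i\|\ind_{\{\|\zeta_i\|>R\}}$ satisfy $\sum_i\E x_i^s\le R^s$ for $1\le s\le p$. Therefore $\|Y''\|\le2R+\sum_i(x_i-\E x_i)$, and (F1) with $d=1$ finishes the proof.
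\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ros}]
Apply Theorem~\ref{thm:main} with $\eps=1$ and $\Phi=\|\cdot\|^p$, and then (F1) with $\Upsilon=2\E S_n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Write $R=R_\eps$.

(a) Let $Y=Y'+Y''$ be a $((1+\eps)\Gamma,R)$-sum, split by Lemma~\ref{lem:trunc}. Put
\[
\lambda_0=\E\lmax(B+G)+\eps\E\|G\|,\qquad\psi(s)=2\sigma_*\sqrt s+2Rs/\eps .
\]
Apply (F2) to $Y'$ with $K=2R$ and $G'=\sqrt{1+\eps}\,G$. Using $\sqrt{1+\eps}\le1+\eps/2$ and $\sqrt{2Rs\E\|G\|}\le\frac\eps2\E\|G\|+Rs/\eps$, we obtain
\[
\PP\big(\lmax(B+Y')>\lambda_0+\psi(s)\big)\le de^{-s}.
\]
Let $\lambda_1=\lambda_0+\psi(\log(d/\delta))$. Since $\psi$ is subadditive, $\lmax(B+Y')$ exceeds $\lambda_1+\psi(s)$ with probability at most $\delta e^{-s}$. Integrating this tail and adding $Y''$ gives
\[
\big\|(\lmax(B+Y)-\lambda_1)_+\big\|_p\le\delta^{1/p}\psi(p)+CpR .
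\]
The function $x\mapsto(\lmax(B+x)-\lambda_1)_+^p$ is convex, so by Theorem~\ref{thm:main} the same bound holds for $S_n$. By Markov's inequality, with probability at least $1-\delta$,
\[
\lmax(B+S_n)\le\lambda_1+\psi(p)+Cp\,\delta^{-1/p}R .
\]

(b) Take $Y$ and $J$ from Theorem~\ref{thm:main}, and split $Y=Y'+Y''$ conditionally on $J$. Part (c) of that theorem, (F1) with $s=2$, and Lemma~\ref{lem:trunc} give
\[
\|S_n-Y'\|_2\lesssim\sqrt{\eps D}\,\sigma+DR .
\]
Given $J$, let $(G,G')$ be a centered Gaussian pair that has the same joint covariance as $(S_n,Y')$ and is independent of it. Since $S_n$ is independent of $J$, the pair $(S_n,G)$ has the law specified in the theorem. The noncommutative Khintchine inequality, applied given $J$, yields
\[
\E\|G-G'\|\lesssim\sqrt D\;\E\big\|\E[(S_n-Y')^2\mid J]\big\|^{1/2}\le\sqrt D\,\|S_n-Y'\|_2 .
\]
By Weyl's inequality,
\[
d_H\big(\spec(B+S_n),\spec(B+G)\big)\le\|S_n-Y'\|+d_H\big(\spec(B+Y'),\spec(B+G')\big)+\|G'-G\| .
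\]
It remains to bound the middle term by (F3), conditionally on $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:V}]
Use the parameters $L,m,N$ with $\eps=1$. If $n<Lm$, the triangle inequality suffices, so assume $n\ge Lm$. Define $S_k=\sum_{i=1}^kF(Z_i)$ for all $k$.

By \eqref{eq:Verg} and H\"older's inequality, $\|Q^kF\|\le2Uv^{1/p}4^{-\lfloor k/\tmix\rfloor/p}$. Hence $H=\sum_{k\ge1}Q^kF$ satisfies
\[
\|H\|\lesssim p\,\tmix Uv^{1/p}\lesssim mUv^{1/p}.
\]
As in \cite{DMNSS,PXZ}, the process $M_k=S_k+H(Z_k)-H(Z_0)$ is a martingale with $\E M_k^2=k\Sigma_\mu(F)$. The increment $M_{jm}-M_{(j-1)m}$ is a function of $W_j$, and $[M_{jm}-M_{(j-1)m}]\lesssim mU$ because $Q^mv\le3v$. Doob's inequality, Proposition~\ref{prop} and (F1) give
\[
\Big\|\max_{k\le Nm}\|M_k\|\Big\|_p\le2\|M_{Nm}\|_p\lesssim\sqrt{Dn\|\Sigma_\mu(F)\|}+DR_1 .
\]
For $k\le n$, let $i$ be the largest multiple of $Lm$ not exceeding $k$. Then
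\[
\|S_k-M_i\|\le\|H(Z_0)\|+\|H(Z_i)\|+\sum_{l=i+1}^{i+Lm}\|F(Z_l)\| .
\]
The right side has $L^p$ norm $O(LmU)$, and $i$ takes at most $2n/(Lm)$ values. Its maximum over $i$ therefore has $L^p$ norm $O(R_1)$. Dividing by $n$ proves \eqref{eq:introV}.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

Theorem~\ref{thm:main} separates the two effects of Markov dependence on a sum. Dependence changes the covariance, which the comparison preserves up to a factor $1+\eps$. It also groups the summands into blocks whose length is of the order of a mixing time. Inequalities for independent sums in terms of these two parameters then apply directly. We have not optimized the dependence of $\ell_\eps$ on $\eps$. Our argument uses mixing in total variation, and we do not know what form the comparison should take for chains that contract only in a Wasserstein distance.

\appendix
\section{Omitted Proofs for the Comparison Theorem}

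\subsection{Proof of Lemma~\ref{lem:minor}}\label{app:minor}

Write $Q_{(j-1)m,jm}=P'P''$, where each factor covers $h$ steps. Let $\mu^\circ,\mu',\mu''$ be the marginals at the initial, middle and final times. Put
\[
\delta'(z)=\|P'(z,\cdot)-\mu'\|_v,\qquad\delta''(y)=\|P''(y,\cdot)-\mu''\|_v .
\]
Both $\mu^\circ(\delta')$ and $\mu'(\delta'')$ are at most $\gamma$. Under Assumption~\ref{A}, this holds because $2\beta(h)\le2(t_r/h)^r\le\gamma$. Under Assumption~\ref{B}, it holds because \eqref{eq:Verg} gives
\begin{equation}\label{eq:small}
\|Q^k(z,\cdot)-\mu\|_v\le\tfrac\gamma2v(z)\qquad\text{for }k\ge h .
\end{equation}

Let $g(y,x)\in[0,1]$ be a jointly measurable density of $P''(y,\cdot)\wedge\mu''$ with respect to $\mu''$, and let $\bar g(x)=\int g(y,x)\,\mu'(dy)$. Then $\int(1-\bar g)v\,d\mu''\le\mu'(\delta'')\le\gamma$. For $z$ in the set $\mathcal C=\{\delta'\le\sqrt\gamma\}$ and every $x$,
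\[
\int g(y,x)\,P'(z,dy)\ge(\bar g(x)-\sqrt\gamma)_+ .
\]
Thus $P'P''(z,\cdot)\ge\nu^0:=(\bar g-\sqrt\gamma)_+\,\mu''$ for all $z\in\mathcal C$. Moreover,
\[
(\mu''-\nu^0)(v)\le\gamma+2\sqrt\gamma\le3\sqrt\gamma,\qquad\mu^\circ(\mathcal C)\ge1-\sqrt\gamma .
\]
Take $s_j=\nu^0(\mathcal Z)\ind_{\mathcal C}$ and $\nu_j=\nu^0/\nu^0(\mathcal Z)$. Then $\nu_j\le2\mu''$ and $\mu^\circ(s_j)\ge1-4\sqrt\gamma=1-\eta$.

Under Assumption~\ref{B}, \eqref{eq:small} gives $Q^{km}v\le2+\gamma v/2\le3v$ for $k\ge1$. On $\mathcal C$ we have
\[
K_jv=(Q^mv-\mu(v))+(\mu-\nu^0)(v)\le\gamma v/2+3\sqrt\gamma\le\eta v .
\]
Outside $\mathcal C$, \eqref{eq:small} forces $2<\sqrt\gamma\,v$, and so $K_jv=Q^mv\le2+\gamma v/2\le\eta v$.\qed

\subsection{Proof of Lemma~\ref{lem:gaps}}\label{app:gaps}

Suppose first that Assumption~\ref{A} holds. Let $a_1<\dots<a_k$ be consecutive elements of $J$. Let $\mathcal E_i$ be the event that $a_i$ is a cut, and $\mathcal E_i^*$ the event that it is the first cut in this list. By \eqref{eq:regen}, $\PP(\mathcal E_k)=\sum_{i\le k}\PP(\mathcal E_i^*)\PP(\mathcal E_k\mid\mathcal E_i)$. Consequently,
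\begin{equation}\label{eq:renewal}
\PP(\mathcal E_k)\,\PP(\text{no $a_i$ is a cut})=\sum_{i=1}^k\PP(\mathcal E_i^*)\big(\PP(\mathcal E_k\mid\mathcal E_i)-\PP(\mathcal E_k)\big).
\end{equation}
Here $\PP(\mathcal E_k)\ge1/2$ and $\PP(\mathcal E_i^*)\le e_{i-1}$. The difference in parentheses is always at most $1-\PP(\mathcal E_k)\le L\eta$.

Now let $k-i\ge2$. For a single copy,
\[
\PP(\rho_{a_k}=1\mid\rho_{a_i}=1)=\nu_{a_i}Q_{a_im,(a_k-1)m}\,s_{a_k}.
\]
Since $\nu_{a_i}\le2\mu_{a_im}$ and $0\le s_{a_k}\le1$, this differs from $\PP(\rho_{a_k}=1)$ by at most $2\beta((k-i-1)m)$. For $L$ independent copies, the difference is at most $L$ times as large. Thus \eqref{eq:renewal} gives, for $k\ge1$,
\[
e_k\le\sum_{l=1}^k\phi_le_{k-l},\qquad
\phi_1=\phi_2=2L\eta,\qquad\phi_l=4L\beta((l-2)m)\quad(l\ge3).
\]
The weights $w_k=(k+1)^{r-1}$ satisfy $w_k\le w_lw_{k-l}$, and
\[
\sum_{l\ge1}w_l\phi_l\le4^rL\eta+4L\sum_{i\ge1}(4i)^{r-1}\PP(T>im)
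\le\frac1L+L\Big(\frac{4t_r}m\Big)^r\le\frac12 .
\]
Hence the finite sum $\sum_kw_ke_k$ is at most $1+\frac12\sum_kw_ke_k$, which proves the claim.

Suppose now that Assumption~\ref{B} holds. For a single copy and a set $\mathcal D'\subseteq\{1,\dots,j\}$, the Markov property and the bound $K_iQ^{km}v\le3\eta v$ give
\[
\E\Big[v(\xi_j)\prod_{i\in\mathcal D'}(1-\rho_i)\Big]\le2(3\eta)^{|\mathcal D'|}.
\]
In particular, the probability that $\rho_i=0$ for all $i\in\mathcal D'$ is at most $(6\eta)^{|\mathcal D'|}$.

If $\mathcal D$ contains no cut, each $i\in\mathcal D$ can be assigned to a copy in which $\rho_i=0$. Summing over the $L^{|\mathcal D|}$ assignments and using the independence of the copies, we bound the left side of \eqref{eq:weighted} by $2(6L\eta)^{|\mathcal D|}\le2\cdot4^{-p|\mathcal D|}$. Since $v\ge1$, it follows that $e_k\le2\cdot4^{-pk}$. Therefore
\[
\sum_{k\ge0}(k+1)^{p-1}e_k\le1+2\sum_{k\ge1}2^{-pk}\le2,
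\]
as required.\qed

\end{document}
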